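\documentclass[12pt, notitlepage]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{nonumtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Maj}{\mathfrak{M}}
\newcommand{\Min}{\mathfrak{m}}

\begin{document}

\title{A Short Proof of Vinogradov's Three Primes Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that each large odd integer is a sum of three
primes. The only results about primes that we quote are Mertens's
bound and the prime number theorem in progressions to one fixed
modulus. As in Shao's $L$-function-free proof, the primes are
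majorized by Selberg's sieve. We show that the sieve already makes
the minor arcs smaller than the main term, so that no transference
principle, sumset theorem or bilinear estimate is needed. The proof
comes down to the inequality $1/\sqrt2<3/4$.
\end{abstract}

\maketitle

\section{Introduction}

The ternary Goldbach problem asks for a representation of an odd
number as a sum of three primes. This paper gives a short proof of
the following result of Vinogradov \cite{vinogradov}.

\begin{nonumtheorem}[Vinogradov]
There are effectively computable constants $V,c>0$ such that every
odd integer $M\geq V$ is a sum of three primes, in at least
$cM^2/(\log M)^3$ ways.
\end{nonumtheorem}

The standard proof, in the form due to Vaughan \cite{vaughan}, is by
the circle method; see \cite[Chapters 22--26]{davenport}. On the
minor arcs it decomposes the primes into bilinear sums. On the major
arcs it uses the Siegel--Walfisz theorem, and hence zero-free regions
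for Dirichlet $L$-functions and Siegel's ineffective theorem.
Heath-Brown's proof \cite{heath-brown} also uses Siegel--Walfisz.
With much more work the circle method can be made explicit, and
Helfgott \cite{helfgott} showed in this way that every odd $M\geq7$
is a sum of three primes.

The work closest to ours is that of Shao \cite{shao}, who found an
effective proof without $L$-functions. He majorizes the primes by
Selberg's sieve, losing a factor slightly above $2$, and then applies
a version of Green's transference principle \cite{green}. This
requires the restriction theorem of Green and Tao \cite{green-tao}, a
dense model built from Bohr sets, the Green--Ruzsa form of Kneser's
theorem \cite{green-ruzsa}, and a new version of Freiman's $3k-3$
theorem for popular sums. A later transference principle of
Matom\"aki, Maynard and Shao \cite{mms} allows a larger loss, and
also rests on a restriction estimate and a sumset theorem.

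We keep Shao's starting point, but insert the majorant directly into
the circle method. The dense model and both sumset theorems are then
unnecessary, and the restriction theorem is replaced by a few lines
(Lemma \ref{lem:small}). We prove everything we need about the sieve.
Just two results on primes are quoted. One is Mertens's bound
\begin{equation}\label{mertens}
\prod_{p\leq y}\Big(1-\frac1p\Big)^{-1}\ll\log y\qquad(y\geq2).
\end{equation}
The other is that, for \emph{fixed} coprime integers $a$ and $q\geq1$,
\begin{equation}\label{pnt}
\#\{p\leq x:p\equiv a\ (\mathrm{mod}\ q)\}\sim\frac{x}{\phi(q)\log x}
\qquad(x\to\infty).
\end{equation}
Selberg \cite{selberg} gave an elementary proof of \eqref{pnt}. Both
results are also used in \cite{shao}.

To state our counting theorem, let $[N]=\{1,\dots,N\}$, $\T=\R/\Z$
and $e(x)=\exp(2\pi ix)$. For a function $f$ on $[N]$, write
\[ \hat f(\theta)=\sum_{n=1}^Nf(n)e(n\theta),\qquad
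D(\theta)=\sum_{n=1}^Ne(n\theta). \]

\begin{definition}
A function $\nu:[N]\to[0,\infty)$ is \emph{$\eta$-pseudorandom} if
$|\hat\nu(\theta)-D(\theta)|\leq\eta N$ for all $\theta\in\T$. A
function $f:[N]\to[0,\infty)$ is \emph{$(A,\eta)$-majorized} if
$f\leq A\nu$ for some $\eta$-pseudorandom $\nu$.
\end{definition}

\begin{theorem}\label{thm:count}
Let $1\leq A\leq3$, $C\geq1$, $0<\delta\leq1/2$ and $N\geq1/\delta$.
Let $f_1,f_2,f_3:[N]\to[0,\infty)$, and assume that each $f=f_i$ has
three properties:
\begin{enumerate}
\item (mean condition) For $j\in\{0,1\}$ and all $x\leq N$,
\[ \Big|\sum_{n\leq x,\ n\equiv j\,(\mathrm{mod}\,2)}(f(n)-1)\Big|
\leq\delta^3N. \]
\item (sharp majorization) $f$ is $(A,\delta^3)$-majorized.
\item (crude majorization) $f$ is $(C\eta^{-1/5},\eta)$-majorized for
every $0<\eta\leq1$.
\end{enumerate}
Then, for every integer $m$ with $|m-3N/2|\leq1$,
\[ \sum_{n_1+n_2+n_3=m}f_1(n_1)f_2(n_2)f_3(n_3)\geq
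\Big(\frac34-\frac{A(A-1)}{\sqrt8}-O_C(\delta^{1/2})\Big)N^2. \]
\end{theorem}

Up to small errors, the constants arise as follows. The major arcs
contribute $\frac34N^2$, and small values of $\hat f$ contribute
nothing. On the set where $\hat f$ is not small, the integral of
$|\hat f|^2$ is at most $AN$. The major arcs use up $N$ of this,
which leaves $(A-1)N$ for the minor arcs. There, positivity gives
$|\hat f|\leq AN/\sqrt8$. Selberg's sieve allows any $A>2$, and at
$A=2$ we have
\[ \frac{A(A-1)}{\sqrt8}=\frac1{\sqrt2}<\frac34. \]

\begin{remark}
What we believe to be new is that this direct comparison proves the
three primes theorem. The individual tools have precedents. The
restriction to progressions $Wn+b$ is Green's $W$-trick \cite{green}.
The Fourier expansion of Selberg's majorant comes from the enveloping
sieve of Ramar\'e and Ruzsa \cite{ramare-ruzsa}. The idea of leaving
a variable range of small primes unsifted, and deducing large value
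estimates by duality, is Ramar\'e's \cite{ramare}; Lemmas
\ref{lem:L2}, \ref{lem:small} and \ref{lem:coeff} are versions of his
estimates. Helfgott \cite{helfgott} also subtracts the major arcs
from a mean square bound. For products of primes, sieve majorants are
used to bound character sums in \cite{szabo}; see also \cite{mt}.
\end{remark}

Section \ref{sec:fourier} contains two inequalities for majorized
functions, from which Theorem \ref{thm:count} is derived in Section
\ref{sec:count}. We construct the majorants in Section
\ref{sec:sieve}, estimate their Fourier transforms in Section
\ref{sec:random}, and apply them to the primes in Section
\ref{sec:proof}.

\section{Two inequalities for majorized functions}\label{sec:fourier}

We write $|E|$ for the measure of $E\subset\T$, and $\|\theta\|$ for
the distance from $\theta$ to the nearest integer. Summing the
geometric series gives
\begin{equation}\label{D}
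|D(\theta)|\leq\min\Big(N,\frac1{2\|\theta\|}\Big).
\end{equation}
In this section all sums over $n$ run over $[N]$.

\begin{lemma}[Mean square bound]\label{lem:L2}
If $f$ is $(A,\eta)$-majorized and $E\subset\T$ is measurable, then
\[ \int_E|\hat f(\theta)|^2\,d\theta\leq A\hat f(0)\,(1+\eta N|E|). \]
\end{lemma}

\begin{proof}
Let $\nu$ be the majorant, let $J$ be the integral, and put
\[ h(n)=\int_E\overline{\hat f(\theta)}\,e(n\theta)\,d\theta. \]
Then $\sum f(n)h(n)=J$, and $\sum|h(n)|^2\leq J$ by Bessel's
inequality. Also
\begin{align*}
\sum(\nu(n)-1)|h(n)|^2
&=\int_E\int_E\overline{\hat f(\theta)}\hat f(\theta')\,
(\hat\nu-D)(\theta-\theta')\,d\theta\,d\theta'\\
&\leq\eta N\Big(\int_E|\hat f|\Big)^2\leq\eta N|E|J.
\end{align*}
By Cauchy--Schwarz and $0\leq f\leq A\nu$,
\[ J^2\leq\hat f(0)\sum f(n)|h(n)|^2\leq A\hat f(0)(1+\eta N|E|)J.
\qedhere \]
\end{proof}

\begin{lemma}[Pointwise bound]\label{lem:sup}
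If $f$ is $(A,\eta)$-majorized, then for all $\theta\in\T$,
\[ |\hat f(\theta)|\leq\frac A{\sqrt8}
\big(N+2|D(\theta)|+|D(2\theta)|+3\eta N\big). \]
\end{lemma}

\begin{proof}
Choose $\psi\in\R$ so that $|\hat f(\theta)|=\sum f(n)\cos x_n$,
where $x_n=2\pi n\theta+\psi$. For real $x$,
\[ 4\sqrt2\cos x\leq(1+\sqrt2\cos x)^2=2+2\sqrt2\cos x+\cos2x. \]
Since $0\leq f\leq A\nu$, it follows that
\begin{align*}
4\sqrt2\,|\hat f(\theta)|&\leq A\sum\nu(n)(1+\sqrt2\cos x_n)^2\\
&\leq A\big(2\hat\nu(0)+2\sqrt2\,|\hat\nu(\theta)|+|\hat\nu(2\theta)|\big).
\end{align*}
Now use $|\hat\nu|\leq|D|+\eta N$ in each of the three terms.
\end{proof}

\section{The counting theorem}\label{sec:count}

We now prove Theorem \ref{thm:count}. Implied constants in this
section depend at most on $C$, and $f$ denotes any one of
$f_1,f_2,f_3$. The sum to be estimated equals
\begin{equation}\label{integral}
\int_\T\hat f_1(\theta)\hat f_2(\theta)\hat f_3(\theta)e(-m\theta)\,d\theta.
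\end{equation}
We need major arcs only around $0$ and $1/2$:
\[ \Maj=\Big\{\theta\in\T:\|2\theta\|\leq\frac1{\delta N}\Big\},
\qquad\Min=\T\setminus\Maj. \]
Thus $|\Maj|\leq2/(\delta N)$. On $\Min$ we have
$\|\theta\|\geq\frac12\|2\theta\|>1/(2\delta N)$, so \eqref{D} gives
\begin{equation}\label{Dminor}
|D(\theta)|,\ |D(2\theta)|\leq\delta N\quad(\theta\in\Min),\qquad
\int_\Min|D|^2\leq\delta N.
\end{equation}
By the mean condition,
\begin{equation}\label{trivial}
|\hat f(\theta)|\leq\hat f(0)\leq(1+2\delta^3)N\leq2N.
\end{equation}

\subsection{The major arcs}

Write $\theta\in\Maj$ as $a/2+\beta$, with $a\in\{0,1\}$ and
$|\beta|\leq1/(2\delta N)$. The partial sums of $(f(n)-1)e(an/2)$
have modulus at most $2\delta^3N$, by the mean condition. Partial
summation therefore gives
\[ |\hat f(\theta)-D(\theta)|\leq2\delta^3N(1+2\pi|\beta|N)\ll\delta^2N. \]
We use this and \eqref{trivial} to replace $\hat f$ by $D$ on $\Maj$,
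and then \eqref{Dminor} to extend the integrals to $\T$. This yields
\begin{equation}\label{major2}
\int_\Maj|\hat f|^2=\int_\T|D|^2+O(\delta N)=(1+O(\delta))N
\end{equation}
and
\[ \int_\Maj\hat f_1\hat f_2\hat f_3\,e(-m\theta)\,d\theta
=\int_\T D^3e(-m\theta)\,d\theta+O(\delta N^2). \]
The last integral counts the pairs $(n_1,n_2)\in[N]^2$ with
$m-N\leq n_1+n_2<m$. These fill the square apart from two corner
triangles with legs $N/2+O(1)$, so there are $\frac34N^2+O(N)$ of
them. As $N\geq1/\delta$,
\begin{equation}\label{major3}
\int_\Maj\hat f_1\hat f_2\hat f_3\,e(-m\theta)\,d\theta
=\Big(\frac34+O(\delta)\Big)N^2.
\end{equation}

\subsection{The minor arcs}

For $0<\lambda\leq1$, let
\[ E_\lambda=\{\theta\in\T:|\hat f(\theta)|>\lambda N\}. \]
The crude majorization lets us discard the small values of $\hat f$.

\begin{lemma}\label{lem:small}
We have $N|E_\lambda|\ll\lambda^{-5/2}$ and
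$\int_{\T\setminus E_\delta}|\hat f|^3\ll\delta^{1/2}N^2$.
\end{lemma}

\begin{proof}
Put $t=N|E_\lambda|$. For the first claim we may assume that
$t\geq1$. Then $f$ is $(Ct^{1/5},1/t)$-majorized, so Lemma
\ref{lem:L2} and \eqref{trivial} give
\[ \lambda^2tN\leq\int_{E_\lambda}|\hat f|^2\leq4Ct^{1/5}N. \]
Hence $t\ll\lambda^{-5/2}$. Summing over
$\lambda=\delta/2,\delta/4,\dots$, we obtain
\[ \int_{\T\setminus E_\delta}|\hat f|^3
\leq\sum_\lambda(2\lambda N)^3|E_\lambda|
\ll N^2\sum_\lambda\lambda^{1/2}\ll\delta^{1/2}N^2. \qedhere \]
\end{proof}

For the large values we use the sharp majorization. The set
$E=\Maj\cup E_\delta$ satisfies $\delta^3N|E|\ll\delta^{1/2}$. By
Lemma \ref{lem:L2} and \eqref{trivial}, the integral of $|\hat f|^2$
over $E$ is at most $(A+O(\delta^{1/2}))N$. Subtracting
\eqref{major2} leaves
\[ \int_{\Min\cap E_\delta}|\hat f|^2\leq(A-1+O(\delta^{1/2}))N. \]
By Lemma \ref{lem:sup} and \eqref{Dminor},
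\[ |\hat f(\theta)|\leq\Big(\frac A{\sqrt8}+O(\delta)\Big)N
\qquad(\theta\in\Min). \]
Multiplying these two bounds, and using Lemma \ref{lem:small} on
$\Min\setminus E_\delta$, we get
\begin{equation}\label{minor3}
\int_\Min|\hat f|^3\leq\Big(\frac{A(A-1)}{\sqrt8}+O(\delta^{1/2})\Big)N^2.
\end{equation}
Since $|\hat f_1\hat f_2\hat f_3|\leq\frac13\sum_i|\hat f_i|^3$, the
right side of \eqref{minor3} also bounds the contribution of $\Min$
to \eqref{integral}. With \eqref{major3}, this proves Theorem
\ref{thm:count}.

\section{Construction of the majorants}\label{sec:sieve}

From now on $\epsilon=1/1000$, $N\geq2$ and $z=N^{1/2-\epsilon}$. Let
$2\leq w\leq y$, let $W=\prod_{p\leq w}p$, and let $b$ be an integer.
Implied constants in this section and the next are absolute.

Let $\mathcal Q$ be the set of squarefree positive integers $q\leq z$
with no prime factor $\leq y$. In particular $1\in\mathcal Q$. Put
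\[ G=\sum_{q\in\mathcal Q}\frac1{\phi(q)},\qquad
F(k)=\sum_{q\in\mathcal Q}\frac{\mu(q)}{\phi(q)}
\sum_{\substack{a\bmod q\\(a,q)=1}}e\Big(\frac{ak}q\Big), \]
and define
\[ \nu_y(n)=\frac{|F(Wn+b)|^2}G\qquad(n\in[N]). \]
This is Selberg's majorant, written with Ramanujan sums, in which the
primes up to $y$ are not used for sifting. Increasing $y$ improves
the pseudorandomness but weakens the following lower bound, whose
proof is classical (compare \cite[Section 2]{ramare}).

\begin{lemma}\label{lem:G}
If $Wn+b$ is a prime greater than $z$, then
\[ \nu_y(n)=G\geq\log z\prod_{p\leq y}\Big(1-\frac1p\Big). \]
\end{lemma}

\begin{proof}
A prime $k>z$ is coprime to every $q\in\mathcal Q$. The inner sum in
$F(k)$ is then the sum of the primitive $q$th roots of unity, which
is $\mu(q)$. So $F(k)=G$, and $\nu_y(n)=G$.

For squarefree $q$ we have
$1/\phi(q)=\prod_{p\mid q}(p^{-1}+p^{-2}+\cdots)$. Hence
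$G\prod_{p\leq y}(1-1/p)^{-1}$ is the sum of $1/\ell$ over all
$\ell\geq1$ whose distinct prime factors above $y$ have product at
most $z$. This includes every $\ell\leq z$, so the sum is at least
$\log z$.
\end{proof}

\section{Pseudorandomness of the majorants}\label{sec:random}

\begin{proposition}\label{prop:random}
There is an absolute constant $C_0\geq2$ such that $\nu_y$ is
$C_0y^{-\epsilon}$-pseudorandom, for all $N,w,y,b$ as above.
\end{proposition}

We first expand $\nu_y$ in additive characters. Denominators are
always taken in lowest terms. Let $S$ be the set of $s\in\Q/\Z$ with
denominator in $\mathcal Q$. Since $W$ is coprime to each
$q\in\mathcal Q$, multiplication by $W$ permutes the reduced residues
modulo $q$. Therefore
\[ F(Wn+b)=\sum_{s\in S}\gamma(s)e(sn), \]
where $|\gamma(s)|=1/\phi(q)$ if $s$ has denominator $q$. In
particular $\sum_{s\in S}|\gamma(s)|^2=G$. It follows that
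\[ \nu_y(n)=\sum_{r\in S-S}\rho(r)e(rn),\qquad
\rho(r)=\frac1G\sum_{\substack{s,t\in S\\s-t=r}}\gamma(s)\overline{\gamma(t)}, \]
and $\rho(0)=1$. Each nonzero $r\in S-S$ has a squarefree denominator
$d$ with $y<d\leq z^2$.

\begin{lemma}\label{lem:coeff}
If $r\in S-S$ has denominator $d$, then
\[ |\rho(r)|\leq\prod_{p\mid d}\frac3{p-1}\ll d^{-1+\epsilon}. \]
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, each $s\in\Q/\Z$ with squarefree
denominator is uniquely a finite sum $\sum_ps_p/p$ with
$s_p\in\Z/p\Z$. For $s\in S$, the modulus $|\gamma(s)|$ is the
product of $1/(p-1)$ over the primes with $s_p\neq0$.

Suppose that $s,t\in S$ and $s-t=r$. For $p\nmid d$ we have
$s_p=t_p$. These primes contribute a factor $|\gamma(u)|^2$ to
$|\gamma(s)\gamma(t)|$, where $u=\sum_{p\nmid d}s_p/p\in S$. For
$p\mid d$ we have $s_p-t_p=r_p\neq0$. This equation has two solutions
$(s_p,t_p)$ with exactly one nonzero entry, and $p-2$ with both
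entries nonzero. The pair $(s,t)$ is determined by $u$ and these
solutions, so
\[ |\rho(r)|\leq\frac1G\sum_{u\in S}|\gamma(u)|^2
\prod_{p\mid d}\Big(\frac2{p-1}+\frac{p-2}{(p-1)^2}\Big)
\leq\prod_{p\mid d}\frac3{p-1}. \]
Finally, $3/(p-1)\leq p^{-1+\epsilon}$ for all but finitely many $p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:random}]
We have
\[ \hat\nu_y(\theta)-D(\theta)=\sum_{r\neq0}\rho(r)D(\theta+r). \]
The sum is empty if $y\geq z^2$, so assume that $y<z^2<N$. Let
$y\leq Q<z^2$. There are at most $4Q^2$ fractions $r\in\Q/\Z$ with
denominator in $(Q,2Q]$, and any two are at least $1/(4Q^2)$ apart.
By \eqref{D}, the sum of $|D(\theta+r)|$ over them is
\[ \ll N+\sum_{1\leq j\leq4Q^2}\frac{Q^2}j\ll N+Q^2\log N. \]
Apply Lemma \ref{lem:coeff} and sum over those $Q=y,2y,4y,\dots$ that
are less than $z^2$:
\[ |\hat\nu_y(\theta)-D(\theta)|
\ll\sum_QQ^{-1+\epsilon}(N+Q^2\log N)
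\ll Ny^{-1+\epsilon}+z^{2+2\epsilon}\log N. \]
Since $z^{2+2\epsilon}=N^{1-\epsilon-2\epsilon^2}$ and $y<N$, both
terms are $O(Ny^{-\epsilon})$.
\end{proof}

\section{Deduction of Vinogradov's theorem}\label{sec:proof}

Let $w\geq2$ be a constant, to be fixed below, and let
$W=\prod_{p\leq w}p$. Given a large odd integer $M$, choose
$b_1,b_2,b_3\in[W]$ coprime to $W$ with
$b_1+b_2+b_3\equiv M\pmod W$. To do so, for each $p\mid W$ take the
residues $(1,-1,M)$ if $p\nmid M$, and $(1,1,-2)$ if $p\mid M$. In
the second case $p$ is odd, so none of these residues is zero. Put
\[ m=\frac{M-b_1-b_2-b_3}W,\qquad N=\lfloor2m/3\rfloor, \]
so that $|m-3N/2|\leq1$. For $n\in[N]$ define
\[ f_i(n)=\begin{cases}
\dfrac{\phi(W)}W\log N&\text{if $Wn+b_i$ is a prime greater than $z$,}\\
0&\text{otherwise.}\end{cases} \]
We check the hypotheses of Theorem \ref{thm:count}, fixing $C$,
$\delta$ and $w$ in that order.

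\medskip\noindent\emph{Crude majorization.}
For $0<\eta\leq1$, let $Y(\eta)=(C_0/\eta)^{1/\epsilon}$, and form
$\nu_y$ with $y=\max(w,Y(\eta))$ and $b=b_i$. By Proposition
\ref{prop:random} it is $\eta$-pseudorandom. Since
$\log N/\log z=1/0.499<2.01$, Lemma \ref{lem:G} gives
\begin{equation}\label{majorize}
f_i\leq2.01\prod_{w<p\leq Y(\eta)}\Big(1-\frac1p\Big)^{-1}\cdot\nu_y.
\end{equation}
By \eqref{mertens}, the product is $\ll\log Y(\eta)\ll\eta^{-1/5}$.
So the crude majorization holds with an absolute constant $C$, which
in particular does not depend on $w$.

\medskip\noindent\emph{Sharp majorization.}
Fix $\delta\in(0,1/2]$ so small that the term $O_C(\delta^{1/2})$ in
Theorem \ref{thm:count} is at most $0.01$. Then fix $w=Y(\delta^3)$.
For $\eta=\delta^3$ the product in \eqref{majorize} is empty, so
$f_i$ is $(2.01,\delta^3)$-majorized.

\medskip\noindent\emph{Mean condition.}
The condition $n\equiv j\pmod2$ is equivalent to
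$Wn+b_i\equiv Wj+b_i\pmod{2W}$. As $W$ is even, this is a reduced
residue class, and $\phi(2W)=2\phi(W)$. Thus \eqref{pnt}, for the
fixed modulus $2W$, gives
\[ \sum_{n\leq x,\ n\equiv j\,(\mathrm{mod}\,2)}f_i(n)=\frac x2+o(N) \]
uniformly for $N/(\log N)^2\leq x\leq N$. Here we used that
$\log(Wx+b_i)\sim\log N$ in this range, and that omitting the primes
up to $z$ costs $O(z\log N)$. For smaller $x$ the same estimate is
trivial. Hence the mean condition holds once $M$ is large.

\medskip
We may now apply Theorem \ref{thm:count} with $A=2.01$. Since
$2.01\cdot1.01/\sqrt8<0.72$, it gives
\[ \sum_{n_1+n_2+n_3=m}f_1(n_1)f_2(n_2)f_3(n_3)
\geq(0.75-0.72-0.01)N^2=\frac{N^2}{50}. \]
Each nonzero term is at most $(\log N)^3$, and supplies three primes
$p_i=Wn_i+b_i$ with $p_1+p_2+p_3=M$. As $W$ is an absolute constant,
$N\asymp M$. So $M$ has $\gg M^2/(\log M)^3$ representations as a sum
of three primes.

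The constants $C_0$, $C$, $\delta$ and $w$ are all computable. The
threshold $V$ depends only on them and on the rate of convergence in
\eqref{pnt} for the single modulus $2W$, which is effective. This
completes the proof of Vinogradov's theorem. \qed

\begin{remark}
Like the proof in \cite{shao}, this one gives a lower bound of the
right order for the number of representations, but not the asymptotic
formula. The value of $V$ it produces is far too large for numerical
use.
\end{remark}

\begin{thebibliography}{99}

\bibitem{davenport}
H. Davenport, \emph{Multiplicative Number Theory}, 3rd ed., Springer,
2000.

\bibitem{green}
B. Green, Roth's theorem in the primes, \emph{Ann. of Math. (2)}
\textbf{161} (2005), 1609--1636.

\bibitem{green-ruzsa}
B. Green and I. Z. Ruzsa, Sum-free sets in abelian groups,
\emph{Israel J. Math.} \textbf{147} (2005), 157--188.

\bibitem{green-tao}
B. Green and T. Tao, Restriction theory of the Selberg sieve, with
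applications, \emph{J. Th\'eor. Nombres Bordeaux} \textbf{18} (2006),
147--182.

\bibitem{heath-brown}
D. R. Heath-Brown, The ternary Goldbach problem, \emph{Rev. Mat.
Iberoamericana} \textbf{1} (1985), 45--59.

\bibitem{helfgott}
H. A. Helfgott, The ternary Goldbach problem, arXiv:1501.05438.

\bibitem{mms}
K. Matom\"aki, J. Maynard and X. Shao, Vinogradov's theorem with
almost equal summands, \emph{Proc. Lond. Math. Soc. (3)} \textbf{115}
(2017), 323--347.

\bibitem{mt}
K. Matom\"aki and J. Ter\"av\"ainen, Products of primes in arithmetic
progressions, arXiv:2301.07679.

\bibitem{ramare}
O. Ramar\'e, Notes on restriction theory in the primes,
arXiv:2109.10180.

\bibitem{ramare-ruzsa}
O. Ramar\'e and I. Z. Ruzsa, Additive properties of dense subsets of
sifted sequences, \emph{J. Th\'eor. Nombres Bordeaux} \textbf{13}
(2001), 559--581.

\bibitem{selberg}
A. Selberg, An elementary proof of the prime-number theorem for
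arithmetic progressions, \emph{Canad. J. Math.} \textbf{2} (1950),
66--78.

\bibitem{shao}
X. Shao, A new proof of Vinogradov's three primes theorem,
arXiv:1303.2276; published as: An $L$-function-free proof of
Vinogradov's three primes theorem, \emph{Forum Math. Sigma}
\textbf{2} (2014), e27.

\bibitem{szabo}
B. Szab\'o, On the existence of products of primes in arithmetic
progressions, arXiv:2208.05762.

\bibitem{vaughan}
R. C. Vaughan, Sommes trigonom\'etriques sur les nombres premiers,
\emph{C. R. Acad. Sci. Paris S\'er. A} \textbf{285} (1977), 981--983.

\bibitem{vinogradov}
I. M. Vinogradov, Representation of an odd number as a sum of three
primes, \emph{Dokl. Akad. Nauk SSSR} \textbf{15} (1937), 291--294.

\end{thebibliography}

\end{document}
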